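\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\spe}{sp}

\newcommand{\Ak}{\mathbf A_k}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
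\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\XA}{\cX(\Ak)}
\newcommand{\YA}{\cY(\Ak)}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\sdesc}{2\text{-}\mathrm{desc}}
\newcommand{\Az}{\mathrm{Az}}

\begin{document}

\title[Descent and the Brauer--Manin obstruction on stacks]
{A Brauer--Manin obstruction on algebraic stacks that descent does not detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary algebraic stack over a number field, we prove that the second descent set is the Brauer--Manin set, and that torsors under connected linear groups impose exactly the conditions given by Azumaya algebras. This removes all hypotheses from a theorem of Lv and Wu. The inclusion in their theorem can be strict, even under their hypotheses: over every number field, we construct a smooth stack, Zariski-locally a quotient of a variety by a linear group, whose Brauer--Manin set is empty and whose descent set is not. We also extend their product formula to all smooth stacks of finite type with generically affine stabilizers. Without the condition on stabilizers, the formula would imply the finiteness of the primary components of Tate--Shafarevich groups.
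\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix a number field $k$, with set of places $\Omega_k$ and ad\`ele ring $\Ak$.

Let $\cX$ be an algebraic stack over $k$, and put $\Br\cX=H^2_{\text{\'et}}(\cX,\Gm)$. The Brauer--Manin set $\XA^{\Br}$ is the left kernel of the pairing
\[
\XA\times\Br\cX\to\QQ/\ZZ,\qquad
(x,\alpha)\mapsto\sum_{v\in\Omega_k}\inv_v\alpha(x_v).
\]
It contains the image of $\cX(k)$. Torsors and gerbes define other subsets with this property. On smooth quasi-projective varieties, the work of Harari \cite{Ha} shows that torsors under connected linear groups cut out the Brauer--Manin set, and so do gerbes under commutative linear groups. In particular, every Brauer--Manin obstruction on such a variety is a descent obstruction.

Lv and Wu \cite{LW} took up this comparison for stacks. Call a quasi-separated stack of finite type \emph{locally quotient} if it has a Zariski open cover by stacks $[Y/G]$, with $Y$ a smooth geometrically integral variety and $G$ a linear group. For locally quotient stacks, and for smooth quasi-separated Deligne--Mumford stacks of finite type, they proved
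\begin{equation}\label{eq_LW}
\XA^{\Br}=\XA^{\sdesc}\subseteq\XA^{\conn},
\end{equation}
in notation recalled below. They also extended the product formula of Skorobogatov and Zarhin \cite{SZ} to some of these stacks, including quotients of quasi-affine varieties by connected groups. Li, Liu, Lv and Zhang \cite{LLLZ} obtained equality in \eqref{eq_LW} for smooth separated Deligne--Mumford stacks with quasi-projective coarse space. They also extended the torsionness of Brauer groups, on which the proof of \eqref{eq_LW} rests, to regular stacks with generically affine stabilizers. Lv, Wu and Zhang \cite{LWZ} compared further obstructions on global quotients $[Y/G]$, and asked whether the descent set of such a stack lies in its Brauer--Manin set.

Here we determine what becomes of \eqref{eq_LW} without hypotheses, and whether its inclusion is an equality. Section \ref{frame} collects definitions and two facts on torsors. In Section \ref{comparison}, we compare the obstructions on an arbitrary stack. In Section \ref{rigid}, we construct a locally quotient stack with a nonconstant Brauer class, on which every torsor takes a constant value. In Section \ref{hasse}, we turn it into a counterexample to the Hasse principle. Section \ref{prod} deals with products.

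To state the results, put
\[
\XA^{\desc}=\bigcap_{G\text{ linear}}\XA^{H^1(-,G)},\qquad
\XA^{\conn}=\bigcap_{G\text{ connected linear}}\XA^{H^1(-,G)},
\]
\[
\XA^{\sdesc}=\bigcap_{G\text{ commutative linear}}\XA^{H^2(-,G)},
\]
where the sets on the right are defined in Subsection \ref{obs}. Let $\XA^{\Az}$ be the set of ad\`elic points orthogonal to the classes of Azumaya algebras of constant rank.

\begin{theorem}[Theorems \ref{thm_2desc} and \ref{thm_conn}]\label{main1}
For every algebraic stack $\cX$ over $k$,
\[
\XA^{\Br}=\XA^{\sdesc}\subseteq\XA^{\conn}=\XA^{\Az}.
\]
\end{theorem}

Our principal result is that the inclusion cannot be reversed in the class of \cite{LW}. The failure affects the existence of points, and persists when disconnected groups are allowed.

\begin{theorem}[Theorem \ref{thm_hasse}]\label{main2}
Over every number field $k$ there is a smooth geometrically integral locally quotient stack $\cX$ such that
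\[
\XA^{\Br}=\emptyset\qquad\text{and}\qquad\XA^{\desc}\neq\emptyset.
\]
In particular, $\XA^{\conn}\neq\emptyset$.
\end{theorem}

The \'etale Brauer--Manin set lies in the Brauer--Manin set, so on this stack it differs from the descent set. The two agree on the Deligne--Mumford stacks considered in \cite{LLLZ}.

\begin{theorem}[Theorems \ref{thm_prod} and \ref{thm_sha}]\label{main3}
The formula
\begin{equation}\label{eq_prod}
(\cX\times_k\cY)(\Ak)^{\Br}=\XA^{\Br}\times\YA^{\Br}
\end{equation}
holds for all smooth quasi-separated stacks of finite type over $k$ whose stabilizers at generic points are affine. If $A$ is an abelian variety with dual $A^\vee$, then it holds for $\cX=BA^\vee$ and $\cY=A$ if and only if every primary component of the Tate--Shafarevich group $\Sha(A)$ is finite.
\end{theorem}

Theorem \ref{main1} has a short proof: global duality is applied to the value of a class at an ad\`elic point, so nothing is needed about the stack. Theorem \ref{main2} comes from gluing three stacks of quiver representations so that their Brauer classes match while most of their vector bundles do not. The idea of obtaining a non-Azumaya class by gluing goes back to the singular example of Edidin, Hassett, Kresch and Vistoli \cite{EHKV}.

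We do not settle the question of \cite{LWZ} for global quotients, although Corollary \ref{cor_quot} answers it positively when $\Br Y_{\overline k}=0$. Nor do we decide whether the inclusion in \eqref{eq_LW} can be strict for a smooth Deligne--Mumford stack.

\section{Obstructions and torsors}\label{frame}

\subsection{Cohomological obstructions}\label{obs}
We use the conventions of \cite[Section 2]{LW}. For a $k$-algebra $R$, the set $\cX(R)$ consists of isomorphism classes of morphisms $\Spec R\to\cX$ over $k$. We write $H^1(-,G)$ for the set of classes of $G$-torsors. Higher cohomology is \'etale. If $F$ is one of these functors, then
\[
\XA^F=\{x\in\XA\mid x^*a\text{ comes from }F(k)\text{ for every }a\in F(\cX)\}.
\]
For a commutative linear $k$-group $G$, \v{C}esnavi\v{c}ius \cite[Section 2]{Ce} proved that
\begin{equation}\label{eq_H2}
H^2(\Ak,G)=\bigoplus_v H^2(k_v,G).
\end{equation}
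By class field theory, it follows that $\XA^{H^2(-,\Gm)}=\XA^{\Br}$.

A Brauer class is \emph{Azumaya} if it comes from $H^1(\cX,\PGL_r)$ for some $r\ge1$. Equivalently, its $\Gm$-gerbe carries a vector bundle of constant positive rank on which $\Gm$ acts with weight one.

\subsection{Torsors over ad\`eles and over Laurent series}
For a finite set $T$ of places containing the archimedean ones, put $\mathbf A_{k,T}=\prod_{v\in T}k_v\times\prod_{v\notin T}\cO_v$. The next fact is standard.

\begin{lemma}\label{lem_adeles}
For a linear $k$-group $G$, the map $H^1(\Ak,G)\to\prod_vH^1(k_v,G)$ is injective. If $G$ is connected, every element of its image is trivial at almost all places.
\end{lemma}

\begin{proof}
Let $P,P'$ be $G$-torsors over $\Ak$. For large $T$, the group $G$ has a smooth affine model over $\cO_{k,T}$ which is an extension of a finite \'etale group $\Gamma$ by a group with connected fibres, and both torsors descend to $\mathbf A_{k,T}$. Let $I$ be the affine scheme of isomorphisms between them. Let $I'$ be the finite \'etale scheme of isomorphisms between the induced $\Gamma$-torsors. Then $I\to I'$ is a torsor under a smooth group with connected fibres.

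If $v\notin T$ and $I'(k_v)\neq\emptyset$, then $I'(\cO_v)\neq\emptyset$, so $I(\cO_v)\neq\emptyset$ by Lang's theorem and Hensel's lemma. This proves the second assertion. If $P$ and $P'$ are isomorphic at all places, we obtain a point of $I$ over each factor of $\mathbf A_{k,T}$. Since $I$ is affine, these give a point over the product.
\end{proof}

Let $L$ be a field of characteristic zero and $H$ a linear $L$-group. By Florence \cite[Proposition 5.4]{Fl}, the map
\[
H^1(L,H)\to H^1\Bigl(\bigcup_{r\ge1}L((t^{1/r})),H\Bigr)
\]
is bijective. Its inverse defines a specialization map
\[
\spe\colon H^1(L((t)),H)\to H^1(L,H),
\]
which commutes with extensions of $L$. By Hensel's lemma, an $H$-torsor $P$ over $L[[t]]$ is the pullback of its special fibre $P_L$. Therefore
\begin{equation}\label{eq_sp}
\spe[P_{L((t))}]=[P_L].
\end{equation}

\section{Comparison of obstructions on arbitrary stacks}\label{comparison}

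In this section $\cX$ is any algebraic stack over $k$.

\subsection{Second descent}

\begin{theorem}\label{thm_2desc}
We have $\XA^{\Br}=\XA^{\sdesc}$.
\end{theorem}

\begin{proof}
Taking $G=\Gm$ gives $\XA^{\sdesc}\subseteq\XA^{\Br}$. Conversely, let $x\in\XA^{\Br}$ and $a\in H^2(\cX,G)$, with $G$ commutative and linear. Such a group is the product of a vector group and a group of multiplicative type. The first factor contributes nothing to $H^2(\Ak,G)$, so we may assume that $G$ is of multiplicative type. We then have the Poitou--Tate exact sequence \cite[Th\'eor\`eme 6.3]{De}
\[
H^2(k,G)\to\bigoplus_vH^2(k_v,G)\to\Hom\bigl(\Hom_k(G,\Gm),\QQ/\ZZ\bigr).
\]
By \eqref{eq_H2}, the class $x^*a$ lies in the middle term. Its image sends a character $\chi$ to $\sum_v\inv_v(\chi_*a)(x_v)$. This sum vanishes, because $\chi_*a\in\Br\cX$. Hence $x^*a$ comes from $k$.
\end{proof}

\subsection{Descent under connected groups}
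Let $G$ be a connected linear $k$-group. A central extension
\[
1\to\Gm\to\widetilde G\to G\to1
\]
gives a boundary map $\delta_{\widetilde G}\colon H^1(-,G)\to\Br(-)$. These extensions are classified by $\Pic G$. We use Kottwitz's theorem \cite{Ko} in the form given by Colliot-Th\'el\`ene and Xu \cite[Section 2 and Theorem 3.1]{CTX}: a family of classes $\xi_v\in H^1(k_v,G)$, almost all trivial, comes from $H^1(k,G)$ if and only if
\begin{equation}\label{eq_Ko}
\sum_v\inv_v\delta_{\widetilde G}(\xi_v)=0\quad\text{for every }\widetilde G.
\end{equation}
Dhillon \cite{Dh} relates this theorem to the Brauer--Manin obstruction on $BG$.

\begin{lemma}\label{lem_az}
For every $G$-torsor $P$ over $\cX$, the class $\delta_{\widetilde G}(P)$ is Azumaya.
\end{lemma}

\begin{proof}
The restriction $\cO(\widetilde G)\to\cO(\Gm)$ is surjective, so the weight one part of $\cO(\widetilde G)$ is nonzero. It is stable under $\widetilde G$, and contains a subrepresentation of finite dimension $r\ge1$. This gives a map from our extension to $1\to\Gm\to\GL_r\to\PGL_r\to1$ which is the identity on $\Gm$.
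\end{proof}

\begin{theorem}\label{thm_conn}
We have $\XA^{\Br}\subseteq\XA^{\Az}=\XA^{\conn}$.
\end{theorem}

\begin{proof}
The inclusion is clear. If $x\in\XA^{\conn}$, then the value at $x$ of any $\PGL_r$-torsor comes from $k$, and so does its Brauer class. Thus $x\in\XA^{\Az}$.

Conversely, let $x\in\XA^{\Az}$, and let $P$ be a torsor under a connected linear group. By Lemma \ref{lem_adeles}, almost all $x_v^*P$ are trivial. By Lemma \ref{lem_az}, they satisfy \eqref{eq_Ko}, so they come from a torsor over $k$. By Lemma \ref{lem_adeles} again, so does $x^*P$.
\end{proof}

\begin{corollary}\label{cor_quot}
Let $\cX=[Y/G]$, where $G$ is linear and $Y$ is a smooth geometrically integral variety with $\Br Y_{\overline k}=0$. Then $\XA^{\desc}\subseteq\XA^{\conn}=\XA^{\Br}$.
\end{corollary}

\begin{proof}
It suffices to show that every $\alpha\in\Br\cX$ is Azumaya. This can be checked on a finite \'etale cover, by pushing forward a bundle of weight one. Replacing $G$ by its identity component and $k$ by a finite extension, we may assume that $G$ is connected and that $\alpha$ vanishes on $Y$. The Sansuc sequence $\Pic G\to\Br\cX\to\Br Y$ of \cite[Theorem 3.1]{LW} is exact and natural in $Y$. Hence $\alpha$ comes from a gerbe over $BG$ which is trivial at the base point. Such a gerbe is $B\widetilde G$ for a central extension $\widetilde G$, and Lemma \ref{lem_az} applies.
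\end{proof}

\section{A stack on which torsors take constant values}\label{rigid}

\subsection{Construction}
Let $U_0,U_1,U_2,U_3$ denote vector bundles of ranks $6,3,3,6$ on a variable $k$-scheme. Consider the stacks classifying the following data:
\begin{align*}
\cM_+ &: \quad (U_0,U_1,\ \psi\colon U_0\to U_1^{\oplus3}),\\
\cM_0 &: \quad (U_1,U_2,\ \phi_1,\phi_2,\phi_3\colon U_1\to U_2),\\
\cM_- &: \quad (U_2,U_3,\ \psi'\colon U_2^{\oplus3}\to U_3).
\end{align*}
The $\phi_i$ define maps $\phi\colon U_1^{\oplus3}\to U_2$ and $\phi'\colon U_1\to U_2^{\oplus3}$. The stack of exact sequences
\[
0\to U_0\xrightarrow{\psi}U_1^{\oplus3}\xrightarrow{\phi}U_2\to0
\]
is a dense open substack of both $\cM_+$ and $\cM_0$. Likewise, the stack of exact sequences
\[
0\to U_1\xrightarrow{\phi'}U_2^{\oplus3}\xrightarrow{\psi'}U_3\to0
\]
is a dense open substack of both $\cM_0$ and $\cM_-$. These identifications are reflection functors in the sense of \cite{BGP}. Glue $\cM_+$ to $\cM_0$ along the first substack, and glue $\cM_-$ to the result along the second. Call the resulting stack $\cM$.

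For $*\in\{+,0,-\}$, the stack $\cM_*$ is the quotient of a vector space $V_*$ by a product of two general linear groups. The diagonal scalars act trivially on $V_*$. Let $G_*$ be the quotient of this product by the diagonal scalars, and put $\cK_*=[V_*/G_*]$. For example, $G_0=(\GL_3\times\GL_3)/\Gm$. The identifications above respect scalar automorphisms. They therefore descend, and give a stack
\[
\cK=\cK_+\cup\cK_0\cup\cK_-
\]
together with a $\Gm$-gerbe $\cM\to\cK$. The stack $\cK$ is smooth, geometrically integral and locally quotient. Let $o\in\cK(k)$ be the image of $0\in V_0$.

Let $\beta\in\Br\cK$ be the class of $\cM\to\cK$. We fix its sign so that $\beta|_{\cK_0}$ is the class of the Azumaya algebra to which $\End(U_1)$ descends. The line bundles $\det U_1$ on $\cM_+\cup\cM_0$ and $(\det U_2)^{\otimes3}\otimes(\det U_3)^{-1}$ on $\cM_-$ glue to a line bundle of weight three. Hence
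\begin{equation}\label{eq_three}
3\beta=0.
\end{equation}

\subsection{Vector bundles and torsors}

\begin{lemma}\label{lem_rigid}
Let $L$ be a field containing $k$, and let $E$ be a vector bundle on $\cK_L$. Then the derived group of $G_0$ acts trivially on the fibre $E_o$.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. The derived group is the image of $\SL_3\times\SL_3$. The involution $U_i\mapsto U_{3-i}^\vee$ of $\cK$ fixes $o$ and exchanges the two factors, so it suffices to treat the second factor.

Pull $E$ back to $\cM_+\cup\cM_0$ and trivialize $U_1$. We obtain a vector bundle on
\[
[\Hom(L^6,L^9)/\GL_6]\ \cup\ [\Hom(L^9,L^3)/\GL_3].
\]
The two charts meet in the Grassmannian $\mathrm{Gr}$ of sequences $0\to U_0\to\cO^9\to U_2\to0$.

On each chart, the bundle is associated with the representation on its fibre at the origin. Indeed, by complete reducibility, evaluation of global sections at the origin has an equivariant splitting. This gives an equivariant map from the associated bundle to the given one, which is an isomorphism at the origin. The locus where it is not an isomorphism is closed and stable under homotheties, and is therefore empty. Consequently
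\[
E|_{\mathrm{Gr}}\cong W'(U_0)\cong W(U_2),
\]
where $W'$ is a representation of $\GL_6$, and $W$ is $E_o$ viewed as a representation of the second factor $\GL_3$.

Restrict to the space $\mathbf P^3\subset\mathrm{Gr}$ of those $U_0$ which contain a fixed five-dimensional subspace of $L^9$. There,
\[
U_0\cong\cO^5\oplus\cO(-1),\qquad U_2\cong\cO^4/\cO(-1).
\]
Thus $W'(U_0)$ is a direct sum of line bundles on $\mathbf P^3$. Let $W_1$ be an irreducible summand of $W$. By the Krull--Schmidt theorem, $E_1=W_1(U_2)|_{\mathbf P^3}$ is also a direct sum of line bundles. Let $a$ be the largest of their degrees.

The bundle $E_1(-a)$ is homogeneous under $\SL_4$. Its fibre is an irreducible representation of the stabilizer $\Pi$ of a point, since $\Pi$ surjects onto $\GL_3$. The evaluation map
\[
H^0(\mathbf P^3,E_1(-a))\otimes\cO\to E_1(-a)
\]
is the inclusion of a nonzero homogeneous subbundle, so it is an isomorphism. Hence the fibre extends to a representation of $\SL_4$. The unipotent radical of $\Pi$ acts trivially on it, and the conjugates of this radical generate $\SL_4$. The representation is therefore trivial, and irreducibility gives $\dim W_1=1$. So $\SL_3$ acts trivially on $W$.
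\end{proof}

\begin{proposition}\label{prop_const}
Let $L$ be a field containing $k$, let $H$ be a linear $L$-group, and let $P$ be an $H$-torsor over $\cK_L$. Then $z^*P\cong o^*P$ for every $z\in\cK(L)$.
\end{proposition}

\begin{proof}
An $L$-point of $\cK_*$ is a pair $(Q,w)$, where $Q$ is a $G_*$-torsor over $L$ and $w$ lies in the twisted vector space $V_*^Q$. We treat three cases in turn, each for all fields $L$.

Suppose first that $z$ lies in $BG_0=[\{0\}/G_0]\subset\cK_0$. The restriction of $P$ to $BG_0$ is the torsor $o^*P$ together with an action of $G_0$. Apply Lemma \ref{lem_rigid} to the vector bundle associated with $P$ and a faithful representation of $H$. It shows that the action factors through the abelianization of $G_0$. This abelianization is $\Gm$, via $(g_1,g_2)\mapsto\det g_2/\det g_1$. Thus $P|_{BG_0}$ descends to $B\Gm$. By Hilbert's Theorem 90, the stack $B\Gm$ has only one $L$-point, and the assertion follows.

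Next let $z=(Q,w)\in\cK_0(L)$. The scalars in the second factor form a central subgroup $\Gm\subset G_0$ which acts on $V_0^Q$ by homotheties. So the $L[[t]]$-point $(Q,tw)$ has generic fibre isomorphic to $z_{L((t))}$, and its special fibre lies in $BG_0$. By \eqref{eq_sp} and the first case, $z^*P\cong o^*P$.

Finally, let $z=(Q,w)\in\cK_\pm(L)$. The vectors $w'\in V_\pm^Q$ for which $(Q,w')$ lies in $\cK_0$ form a nonempty open subset. Since $L$ is infinite, we can choose such a $w'$ over $L$. The $L[[t]]$-point $(Q,w+t(w'-w))$ has special fibre $z$, and its generic fibre lies in $\cK_0$. We conclude by \eqref{eq_sp} and the second case over $L((t))$.
\end{proof}

This already shows that the inclusion in \eqref{eq_LW} can be strict.

\begin{corollary}
We have $\cK(\Ak)^{\Br}\subsetneq\cK(\Ak)^{\desc}=\cK(\Ak)$.
\end{corollary}

\begin{proof}
For any torsor $P$ under a linear $k$-group and any $x\in\cK(\Ak)$, Proposition \ref{prop_const} and Lemma \ref{lem_adeles} show that $x^*P$ comes from $o^*P$. This gives the equality.

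Fix a finite place $v$. A central division algebra of degree three over $k_v$ defines a $k_v$-point of $B\PGL_3$. Through the diagonal map $\PGL_3\to G_0$, it gives a point of $\cK(k_v)$ at which $\beta$ is nonzero. The ad\`elic point with this component at $v$, and equal to $o$ away from $v$, is not orthogonal to $\beta$.
\end{proof}

\section{Failure of the Hasse principle}\label{hasse}

We now make $\cK$ the generic fibre of a family over a curve with a single rational point, and choose the fibre over that point so that $\beta$ obstructs it. The use of a base with few rational points follows Poonen \cite{Po}. Finite schemes with points everywhere locally play a similar role in \cite{HSk}.

\subsection{The base curve}
We remove points from a curve so that its units constrain the Brauer--Manin set, an idea used by Corwin and Schlank \cite{CS}.

Let $e_1=1,e_2,\dots,e_d$ be a basis of $k$ over $\QQ$, and put
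\[
S=\Bigl\{\sum_{i=1}^d a_ie_i\ \Big|\ a_i\in\{2,3,\dots,d+2\}\Bigr\}.
\]
Note that $0,1\notin S$. The affine curve $t_1^4+t_2^4=1$ contains $b=(1,0)$, and has finitely many $k$-points by Faltings' theorem \cite{Fa}. Remove the $k$-points other than $b$, and all points at which $t_1$ or $t_2$ takes a value in $S$. We obtain a smooth geometrically integral curve $B$ with $B(k)=\{b\}$.

\begin{lemma}\label{lem_base}
If $x\in B(\Ak)^{\Br}$, then $x_v=b$ for every finite place $v$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of finite ad\`eles of $\QQ$. Fix $j\in\{1,2\}$, and let $s\in k\otimes_\QQ R$ be the finite part of $t_j(x)$. Since $B(k)=\{b\}$, it suffices to prove that $s\in k$.

For $a\in S$, the function $u=t_j-a$ is a unit on $B$. The point $x$ is orthogonal to the cyclic classes $(\chi,u)$ for all $\chi\in H^1(k,\QQ/\ZZ)$. Thus the id\`ele $u(x)$ lies in the kernel of the Artin map of $k$. Its norm lies in the kernel of the Artin map of $\QQ$, which is $\QQ^\times\cdot\mathbb R_{>0}$. Hence $N_{k/\QQ}(s-a)\in\QQ$.

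The polynomial
\[
\Phi_s=N_{k/\QQ}\Bigl(s-\sum_i T_ie_i\Bigr)\in R[T_1,\dots,T_d]
\]
has degree $d$ and takes rational values on $\{2,\dots,d+2\}^d$. By interpolation, its coefficients are rational. Its homogeneous part of degree $d-1$ is $(\lambda\otimes R)(s)$, where $\lambda\colon k\to\QQ[T_1,\dots,T_d]$ is the $\QQ$-linear map
\[
\lambda(c)=(-1)^{d-1}\sum_\sigma\sigma(c)\prod_{\sigma'\neq\sigma}\ell_{\sigma'},
\qquad \ell_\sigma=\sum_i\sigma(e_i)T_i.
\]
Here $\sigma$ and $\sigma'$ run over the embeddings of $k$ in $\overline\QQ$. The forms $\ell_\sigma$ are linearly independent, so $\lambda$ is injective. Applying a $\QQ$-linear left inverse of $\lambda$ gives $s\in k$.
\end{proof}

\subsection{The special fibre}
Let $Z\subset\cK_0$ be the open substack on which $\phi_1$ is invertible and the elements $\phi_1^{-1}\phi_2$, $\phi_1^{-1}\phi_3$ generate the algebra $\End(U_1)$. It is the quotient by $\PGL_3$ of the variety of generating pairs of $3\times3$ matrices. These pairs are the stable points for simultaneous conjugation, and their stabilizers are trivial. So $Z$ is a smooth geometrically integral quasi-affine variety of dimension $10$; see \cite{Ar}. A point of $Z$ over a field is a central simple algebra of degree three with a pair of generators, and the value of $\beta$ there is the class of this algebra.

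\begin{lemma}\label{lem_F}
There are a finite place $v_0$ and a closed subscheme $F\subset Z$, finite \'etale over $k$, with the following properties. For every place $v$ the set $F(k_v)$ is nonempty, and every $z\in F(k_v)$ satisfies
\[
\inv_v\beta(z)=\begin{cases}1/3&\text{if }v=v_0,\\0&\text{if }v\neq v_0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $K_1,K_2,K_3$ be the quadratic subextensions of a biquadratic extension $K/k$. Choose a further quadratic extension $K_4$ in which the archimedean places and the places ramified in $K$ split. Any other place has cyclic decomposition group in $K/k$, and so splits in one of $K_1,K_2,K_3$. Thus $F=\coprod_{i=1}^4\Spec K_i$ has a point over every $k_v$.

Fix a finite place $v_0$. For each $i$, choose a finite place $w_i\nmid v_0$ of $K_i$ with local degree two over $k$. By the Albert--Brauer--Hasse--Noether theorem, there is a central simple $K_i$-algebra $D_i$ of degree three which has invariant $1/3$ at each place above $v_0$, and invariant zero at all other places except possibly $w_i$. A $k_v$-point of $F$ corresponds to a place of local degree one, hence never to a place $w_i$. So the algebra $(D_i)$ over $F$ has the required invariants.

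Generating pairs form a nonempty Zariski open subset of $D_i^2$, so $D_i$ has such a pair over $K_i$. Adding a scalar, we may assume that the reduced trace of the first generator is not in $k$. The resulting morphism $\Spec K_i\to Z$ is then a closed immersion. The fields $K_i$ are pairwise nonisomorphic over $k$, so the four images are distinct. This embeds $F$ in $Z$, with $\beta|_F=([D_i])$.
\end{proof}

\subsection{The total space}
Put $B^\circ=B\setminus\{b\}$. Blow up $B\times Z$ along $\{b\}\times F$, and remove the strict transform of $\{b\}\times Z$. The result is a smooth geometrically integral quasi-projective variety $Y$. If $t$ is a parameter at $b$, and $u_1,\dots,u_{10}$ are parameters of $Z$ at a point of $F$, then $t,u_1/t,\dots,u_{10}/t$ are \'etale coordinates on $Y$ above that point. Therefore $Y\to B$ is smooth, and its fibre $Y_b$ is an affine space over $F$. Over $B^\circ$, the variety $Y$ is $B^\circ\times Z$.

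Glue $Y$ and $B^\circ\times\cK$ along their common open substack $B^\circ\times Z$:
\begin{equation}\label{eq_X}
\cX=Y\cup(B^\circ\times\cK).
\end{equation}
This stack is covered by $Y$ and the three stacks $[(B^\circ\times V_*)/G_*]$. It is smooth, geometrically integral and locally quotient. It has a morphism to $B\times\cK$, and its fibre over $b$ is $Y_b$.

\begin{theorem}\label{thm_hasse}
The stack \eqref{eq_X} satisfies
\[
\XA^{\Br}=\emptyset\qquad\text{and}\qquad\emptyset\neq Y_b(\Ak)\subseteq\XA^{\desc}.
\]
\end{theorem}

\begin{proof}
Suppose that $x\in\XA^{\Br}$. Its image in $B(\Ak)$ lies in the Brauer--Manin set. By Lemma \ref{lem_base}, we have $x_v\in Y_b(k_v)$ for all finite $v$, so the image of $x_v$ in $\cK$ lies in $F$. At archimedean places, $\beta$ vanishes by \eqref{eq_three}. Lemma \ref{lem_F} now gives $\sum_v\inv_v\beta(x_v)=1/3$, a contradiction.

The scheme $F$ is finite and has points everywhere locally, so $F(\Ak)\neq\emptyset$. Hence $Y_b(\Ak)\neq\emptyset$. Take $x\in Y_b(\Ak)$, and let $P$ be a torsor over $\cX$ under a linear $k$-group $H$. Identify the completed local ring of $B$ at $b$ with $k[[t]]$, and let $\eta\in B^\circ(k((t)))$ be the corresponding point. Put
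\[
\tau=\spe[(\eta,o)^*P]\in H^1(k,H).
\]

Fix a place $v$. Since $Y\to B$ is smooth, $x_v$ lifts to a $k_v[[t]]$-point of $Y$ lying over $\Spec k[[t]]\to B$. Its generic fibre is $(\eta,z)$ for some $z\in\cK(k_v((t)))$. Proposition \ref{prop_const}, over the field $k_v((t))$, gives $(\eta,z)^*P\cong(\eta,o)^*P$. Specialization commutes with the extension $k_v/k$, so \eqref{eq_sp} yields
\[
[x_v^*P]=\spe[(\eta,z)^*P]=\tau_{k_v}.
\]
This holds for every $v$. By Lemma \ref{lem_adeles}, the torsor $x^*P$ comes from $\tau$. Thus $x\in\XA^{\desc}$.
\end{proof}

\begin{remark}
On each of the four charts of $\cX$, the inclusion in \eqref{eq_LW} is an equality. For $Y$ this is the classical case, and for the other three it is Corollary \ref{cor_quot}. So equality cannot be tested on a Zariski open cover.
\end{remark}

\section{Brauer--Manin sets of products}\label{prod}

\subsection{Generically affine stabilizers}
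We apply global duality to a complex of Galois modules, as in the work of Harpaz and Schlank \cite{HS} on homology obstructions. Below, $\widehat H^2(k_v,-)$ means ordinary hypercohomology for finite $v$, and Tate hypercohomology for archimedean $v$.

\begin{lemma}\label{lem_PT}
Let $C$ be a bounded complex of finite Galois modules over $k$, and let $c\in H^2(\Ak,C)$. Suppose that $\sum_v\inv_v\chi_*c_v=0$ for every morphism $\chi\colon C\to\Gm$ in the derived category of Galois modules. Then there is $c'\in H^2(k,C)$ with the same image as $c$ in $\widehat H^2(k_v,C)$ for all $v$.
\end{lemma}

\begin{proof}
Choose $T$ so large that the terms of $C$ are unramified and of invertible order over $U=\Spec\cO_{k,T}$, and that $c$ comes from $\mathbf A_{k,T}$. For a finite set $T'\supseteq T$, put $U'=\Spec\cO_{k,T'}$. There is an exact sequence
\[
H^2(U',C)\to\bigoplus_{v\in T'}\widehat H^2(k_v,C)\to H^3_c(U',C).
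\]
Artin--Verdier duality identifies the last group with the dual of $\Hom_{D(U')}(C,\Gm)$. See \cite[II.2.3 and II.3.1]{Mi}; the duality passes from sheaves to bounded complexes by the five lemma. If $\chi$ is defined over $U'$ and $v\notin T'$, then $\chi_*c_v=0$, because $\Br\cO_v=0$. By hypothesis, $(c_v)_{v\in T'}$ therefore comes from a class in $H^2(U',C)$.

For $v\in T'\setminus T$, the class $c_v$ comes from $H^2(\cO_v,C)$. By excision, our class extends to $U$. The group $H^2(U,C)$ is finite, so one of its elements works for all $T'$.
\end{proof}

\begin{theorem}\label{thm_prod}
Let $\cX$ and $\cY$ be smooth quasi-separated stacks of finite type over $k$. Then $\XA^{\Br}\times\YA^{\Br}$ is orthogonal to the torsion subgroup of $\Br(\cX\times_k\cY)$. If both stacks have affine stabilizers at their generic points, then \eqref{eq_prod} holds.
\end{theorem}

\begin{proof}
Let $x\in\XA^{\Br}$ and $y\in\YA^{\Br}$. A torsion Brauer class lifts to some $\gamma\in H^2(\cX\times\cY,\mu_n)$. Write $q\colon\cY\to\Spec k$, and put $C=\tau_{\le2}Rq_*\mu_n$. Its cohomology groups are finite \cite[Section 2.4]{LW}, so it is represented by a bounded complex of finite Galois modules. Smooth base change \cite[Section 7.1]{LW} and invariance under field extension give
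\[
H^2(\mathcal T\times\cY,\mu_n)=H^2(\mathcal T,C)
\qquad\text{for }\mathcal T=\cX,\ \Spec k,\ \Spec k_v,
\]
compatibly with pullback.

View $\gamma$ in $H^2(\cX,C)$. For every $\chi\colon C\to\Gm$ we have $\chi_*\gamma\in\Br\cX$, so Lemma \ref{lem_PT} applies to $c=x^*\gamma$. It gives a class $c'\in H^2(k,C)=H^2(\cY,\mu_n)$. Evaluation at $y_v$ is induced by a morphism $C\to\mu_n$ over $k_v$, and hence factors through $\widehat H^2(k_v,C)$. Therefore
\[
\sum_v\inv_v\gamma(x_v,y_v)=\sum_v\inv_vc'(y_v)=0.
\]

A regular quasi-separated Noetherian stack with generically affine stabilizers has torsion Brauer group \cite[Theorem 1.3]{LLLZ}. Under the additional hypothesis this applies to $\cX\times\cY$, and gives the inclusion $\supseteq$ in \eqref{eq_prod}. The other inclusion follows from functoriality.
\end{proof}

\subsection{Abelian varieties as stabilizers}
Let $A$ be an abelian variety over $k$. Let $A(\Ak)_\bullet$ be the quotient of $A(\Ak)$ by its identity component, and let $\widehat{\Sel}=\varprojlim_m\Sel^{(m)}(A)$. We have an exact sequence
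\[
0\to A(k)\otimes\widehat\ZZ\to\widehat{\Sel}\to\varprojlim_m\Sha(A)[m]\to0,
\]
and the natural map $\widehat{\Sel}\to A(\Ak)_\bullet$ is injective \cite[Section 2 and Theorem 3.10]{St}. Thus $\widehat{\Sel}$ is the closure of $A(k)$ in $A(\Ak)_\bullet$ if and only if every primary component of $\Sha(A)$ is finite.

The set $A(\Ak)^{\Br}$ is the inverse image of $\widehat{\Sel}$. This is known from \cite{St} and \cite{Cr}, and we recall the reason. If $y\in A(\Ak)^{\Br}$, then Lemma \ref{lem_PT}, with $A[m]$ placed in degree one, shows that the value at $y$ of the torsor $[m]\colon A\to A$ comes from the finite group $\Sel^{(m)}(A)$. Passing to the limit gives an element of $\widehat{\Sel}$.

Conversely, consider the map $A\to B(A[m])$ classifying this torsor. Its fibre is $A$, and $[n]^*$ kills $H^i(A_{\overline k},\mu_n)$ for $i>0$. In the limit over $m$, the Leray spectral sequences show that each class in $H^2(A,\mu_n)$ comes from some $B(A[m])$. A point lying over $\widehat{\Sel}$ maps to a rational point of $B(A[m])$, so it is orthogonal to the torsion group $\Br A$.

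\begin{theorem}\label{thm_sha}
Formula \eqref{eq_prod} holds for $\cX=BA^\vee$ and $\cY=A$ if and only if every primary component of $\Sha(A)$ is finite.
\end{theorem}

\begin{proof}
Assume that these components are finite. Fix $x\in\XA^{\Br}$ and $\gamma\in\Br(\cX\times A)$. The pullback of $\gamma$ along $x$ extends to a proper model of $A$ over some $\mathbf A_{k,T}$. Hence only the places in $T$ contribute to the function
\[
y\mapsto\sum_v\inv_v\gamma(x_v,y_v),
\]
which is therefore locally constant on $A(\Ak)$. It vanishes at each $y\in A(k)$, since $\gamma|_{\cX\times\{y\}}\in\Br\cX$. By the preceding discussion, it vanishes on $A(\Ak)^{\Br}$. This proves \eqref{eq_prod}.

Now assume that some primary component is infinite. Choose $y\in A(\Ak)^{\Br}$ whose image is outside the closure of $A(k)$ in $A(\Ak)_\bullet$. By Tate's local duality \cite[I, Section 3]{Mi}, the Pontryagin dual of $A(\Ak)_\bullet$ is $\bigoplus_vH^1(k_v,A^\vee)$. So this direct sum has an element $x$ which is orthogonal to $A(k)$ but not to $y$. We regard $x$ as an ad\`elic point of $BA^\vee$.

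By the Barsotti--Weil formula, $A$ parametrizes the extensions of $A^\vee$ by $\Gm$. The universal extension defines a class $\gamma\in\Br(BA^\vee\times A)$ whose local values are the Tate pairings. A $\Gm$-gerbe over $BA^\vee$ which is trivial at the base point comes from a central extension of $A^\vee$, and such an extension is commutative because $A^\vee$ is proper and connected. Hence $\Br BA^\vee$ is generated by $\Br k$ and the restrictions of $\gamma$ at the points of $A(k)$; see also \cite{Dh}. It follows that $x\in\XA^{\Br}$. But $(x,y)$ is not orthogonal to $\gamma$, so \eqref{eq_prod} fails.
\end{proof}

\end{document}
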